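\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
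\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Multi-solitons for Schr\"odinger maps]{Multi-solitons for Schr\"odinger maps and the Landau--Lifshitz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct multi-solitons for the Landau--Lifshitz equation on $\R^d$, including the Schr\"odinger map equation into the sphere. The components are arbitrary exponentially localized solitons or breathers with distinct velocities. No stability, nondegeneracy or high speed condition is imposed. We also classify the sufficiently regular solutions which converge exponentially to such a configuration. They form a family whose dimension is a count of Floquet multipliers, and there is only one of them exactly when every component is spectrally stable.
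\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the undamped Landau--Lifshitz equation
\begin{align}
\label{LL}\tag{LL}
	\partial_t m=m\times\Lambda m,\qquad \Lambda:=-\Delta+A,\qquad m(t,x)\in\Sp,\quad x\in\R^d,
\end{align}
where $d\ge1$ and $A=\diag(a_1,a_2,0)$ with $a_1,a_2\ge0$. It governs the magnetization of a ferromagnet with anisotropy $A$. The case $A=0$ is the Schr\"odinger map equation, which is energy-critical for $d=2$ and energy-supercritical for $d\ge3$. The case $a_1=a_2>0$ is the easy-axis model. We work with maps tending to $\be:=(0,0,1)$ at infinity, and we put
\begin{align*}
	\cH^s:=\{m:\R^d\to\Sp : m-\be\in H^s\},\qquad \cH^\infty:=\bigcap_s\cH^s .
\end{align*}
A solution on an interval $I$ is called \emph{smooth} if $m-\be\in C^\infty(I;H^s)$ for all $s$.

We use the following Cauchy theory, due to de Laire and Gravejat \cite{dLG18} (see also \cite[Theorem 2.1]{dL20}). Let $s>d/2+1$ be an integer. Each datum in $\cH^s$ gives a unique maximal solution $m\in L^\infty_{\rm loc}(I;\cH^s)$. The solution continues as long as $\|\nabla m\|_{L^\infty}$ stays bounded, so higher regularity persists. For compact $I'\subset I$, the flow is defined and continuous from a neighborhood of the datum in $\cH^s$ to $C(I';\cH^{s-1})$. The norm used in these references does not include $\|m-\be\|_{L^2}$, which is recovered by integrating \eqref{LL} in time. Negative times are covered by the symmetry $m(t)\mapsto\diag(1,-1,1)m(-t)$.

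Let $S_\vartheta$ be the rotation by the angle $\vartheta$ about $\be$. If $a_1=a_2=a$, then \eqref{LL} is invariant under $S_\vartheta$, and one can look for \emph{rotating travelling waves}
\begin{align}
\label{rtw}
	R(t,x)=S_{\omega t}Q(x-vt),\qquad Q\in\cH^\infty,\qquad \lambda^2:=a-\omega-\frac{|v|^2}{4}>0 .
\end{align}
These are the magnetic solitons, or droplets, of the physics literature \cite{KIK90,Coo98,IZY01}. For the planar easy-axis model, waves at rest with nonzero degree were obtained by Gustafson and Shatah \cite{GS02}. For planar Schr\"odinger maps, moving waves were constructed very recently by Wei. In our sign convention the result is as follows.

\begin{theorem*}[\cite{Wei26}]
Let $d=2$, $A=0$ and $v=(2,0)$. For every small $\lambda>0$, \eqref{LL} has a nonconstant solution of the form \eqref{rtw} with degree zero and $\frac12\|\nabla Q\|_{L^2}^2<4\pi$.
\end{theorem*}

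It is natural to ask whether several such waves can coexist for all large times. For $d=1$ the equation is completely integrable, and multi-solitons come from inverse scattering \cite{FT87}. For $d=2,3$, interacting magnetic solitons have long been studied numerically \cite{PZ98,IS01}. To our knowledge, however, no solution converging to two or more solitons with distinct velocities has been constructed for $d\ge2$, for any $A$. The bubble towers of Yin \cite{Yin26} are of a different kind, since they are equivariant and all bubbles share one center.

For semilinear equations, the construction of multi-solitons goes back to Merle \cite{Mer90}, Martel \cite{Mar05}, and Martel and Merle \cite{MM06}. Unstable ground states were treated by C\^ote, Martel and Merle \cite{CMM11}. General bound states were allowed for NLS at high relative speeds \cite{CLC11}, and for the Klein--Gordon equation \cite{CM18}. For quasilinear equations there are results on water waves \cite{MRT15} and on the Euler--Korteweg system \cite{Aud18}, both for stable one-dimensional waves. These arguments do not apply directly to \eqref{LL}. The equation is quasilinear, it has no Galilean invariance, and little is known about the spectrum of its linearization around a general moving wave.

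\subsection{Main results}

We use a broad notion of soliton.

\begin{definition}
\label{def:sol}
A smooth solution $R$ of \eqref{LL} on $\R$ is a \emph{soliton with velocity} $v\in\R^d$ if there are $\tau,\kappa>0$ and $S\in SO(3)$, with $S\be=\be$ and $SA=AS$, such that
\begin{gather}
\label{per}
	R(t+\tau)=\Gamma R(t),\qquad\text{where}\quad (\Gamma y)(x):=Sy(x-\tau v),
	\\
\label{dec}
	|\partial_x^\alpha(R(t,x)-\be)|\le C_\alpha e^{-\kappa|x-vt|}\qquad\text{for all }\alpha,t,x .
\end{gather}
\end{definition}

Every wave \eqref{rtw} is a soliton (Lemma \ref{lem:decay}). So is every exponentially localized breather. Let $K\ge2$, and let $\cR_1,\dots,\cR_K$ be solitons with pairwise distinct velocities $v_1,\dots,v_K$. We write $\tau_k,\Gamma_k$ for their data, take a common $\kappa$, and set
\begin{align*}
	\cR:=\be+\sum_{k=1}^K(\cR_k-\be),\qquad \sigma_0:=\kappa\min_{j\ne k}|v_j-v_k| .
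\end{align*}

\begin{theorem}
\label{thm1}
For every $\sigma\in(0,\sigma_0)$, \eqref{LL} has a smooth solution $m$ on some interval $[T_0,\infty)$ which satisfies
\begin{align}
\label{conv}
	\|m(t)-\cR(t)\|_{H^s}\le C_se^{-\sigma t}\qquad\text{for all }s\ge0,\ t\ge T_0 .
\end{align}
\end{theorem}

To describe all such solutions, we linearize \eqref{LL} around a soliton $R$:
\begin{align}
\label{lin}
	\partial_ty=R\times\Lambda y+y\times\Lambda R,\qquad
	y(t)\in X(t):=\{y\in H^1(\R^d;\R^3):y\cdot R(t)=0\}.
\end{align}
Let $\cU(t):X(0)\to X(t)$ be the propagator and let $M:=\Gamma^{-1}\cU(\tau)$ be the monodromy operator on $X(0)$. We will see that, off the unit circle, the spectrum of $M$ consists of isolated eigenvalues of finite algebraic multiplicity and is invariant under $\zeta\mapsto1/\zeta$. We call $R$ \emph{spectrally stable} if there are no such eigenvalues.

Write $M_k$ for the monodromy operator of $\cR_k$. We call $\sigma>0$ \emph{regular} if no $M_k$ has spectrum on the circle $|\zeta|=e^{-\sigma\tau_k}$. This excludes only a discrete subset of $(0,\infty)$. Counting with algebraic multiplicity, we put
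\begin{align*}
	\nu(\sigma):=\sum_{k=1}^K\#\{\text{eigenvalues of }M_k\text{ in }|\zeta|<e^{-\sigma\tau_k}\}<\infty .
\end{align*}
Let $s_0$ be the least integer larger than $d/2+3$. A \emph{multi-soliton with rate} $\sigma$ is a solution $m$ on some interval $[T_0,\infty)$ such that
\begin{align*}
	\sup_{t\ge T_0}\left(\|m(t)-\be\|_{H^{s_0}}+e^{\sigma t}\|m(t)-\cR(t)\|_{H^1}\right)<\infty .
\end{align*}
We identify two of them if they agree for large $t$.

\begin{theorem}
\label{thm2}
Let $\sigma\in(0,\sigma_0)$ be regular. There are $T_*,\delta,C>0$ such that for each $T\ge T_*$ there is a family $\{m_{T,p}:p\in\R^{\nu(\sigma)},\ |p|\le\delta\}$ of smooth solutions on $[T,\infty)$ with the following properties.
\begin{enumerate}
\item Each $m_{T,p}$ satisfies \eqref{conv} with $T_0=T$, and
\begin{align*}
	C^{-1}|p-p'|\le\sup_{t\ge T}e^{\sigma(t-T)}\|m_{T,p}(t)-m_{T,p'}(t)\|_{H^1}\le C|p-p'| .
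\end{align*}
\item If $m$ is a multi-soliton with rate $\sigma$, then for every large $T$ there is a unique $p$ such that $m=m_{T,p}$ on $[T,\infty)$.
\end{enumerate}
In particular, there is exactly one multi-soliton with positive rate if all $\cR_k$ are spectrally stable, and there are infinitely many otherwise.
\end{theorem}

In Appendix \ref{app} we carry the construction of \cite{Wei26} over to $d\le3$ and $a\ge0$. This gives nonconstant profiles $Q_{v,\lambda}$ for \eqref{rtw}, and hence the following explicit statement.

\begin{corollary}
\label{cor}
Let $d\in\{2,3\}$ and $a_1=a_2=a\ge0$. Let $v_1,\dots,v_K\in\R^d$ be distinct, and nonzero if $a=0$. Then for all small $\lambda_k>0$ and all $x_k\in\R^d$, $\vartheta_k\in\R$, Theorems \ref{thm1} and \ref{thm2} hold for
\begin{align*}
	\cR_k(t,x)=S_{\omega_kt+\vartheta_k}Q_{v_k,\lambda_k}(x-x_k-v_kt),\qquad \omega_k=a-\frac{|v_k|^2}{4}-\lambda_k^2 .
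\end{align*}
If $d=3$, then $\nu(\sigma)=K$ for all small $\sigma>0$.
\end{corollary}

\begin{remark}
Taking $d=2$ and $a=0$, we obtain multi-solitons of the energy-critical Schr\"odinger map equation with any number of components and any distinct nonzero velocities.
\end{remark}

\begin{remark}
The solitons in Theorems \ref{thm1} and \ref{thm2} need not be small or take values in one chart of $\Sp$. For example, a soliton of nonzero degree at rest can be combined with moving droplets. If all components have the form \eqref{rtw}, then $\nu(\sigma)$ is constant for small $\sigma$ (Proposition \ref{prop:index}).
\end{remark}

\begin{remark}
The case $d=3$ of Corollary \ref{cor} is an analogue of the $K$-parameter family found by Combet \cite{Com14} for the supercritical NLS on the line. For smoothness and conditional uniqueness of NLS multi-solitons, see \cite{CF21}.
\end{remark}

\begin{remark}
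Two restrictions remain. Condition \eqref{dec} excludes harmonic maps and the algebraically decaying easy-plane waves of \cite{LW10,JLW26}. Also, Theorem \ref{thm2} says nothing about solutions which might approach $\cR$ more slowly than every exponential.
\end{remark}

\subsection{Idea of proofs}

As in \cite{Mer90,Mar05,MM06}, we solve the equation backward from times $T_n\to\infty$ and pass to the limit. As in \cite{CMM11}, a topological argument selects finitely many parameters in the final data. Versions of this selection with several unstable directions per soliton appear in \cite{CM18,GIS23}. In those works the uniform estimate comes from modulation and the coercivity of a localized action. We replace this part by two arguments.

The first concerns the $H^1$ norm of the difference of two solutions. Up to an arbitrarily small exponential rate, it can grow only through the $L^2$ norm of the difference near the solitons. If the uniform estimate failed, a nonzero weak limit would therefore survive in the frame of one soliton. This limit solves \eqref{lin}, and the choice of $\sigma$ and of the boundary conditions forces it to vanish. Contradiction arguments of this type are familiar in elliptic gluing, see for instance \cite{FW86}. The kernel and the other neutral modes never have to be identified.

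The second deals with the loss of derivatives. We differentiate the error with powers of the full operator that appears in its equation. The leading commutator term is then proportional to the component of the error along $m$. This component is of lower order because $|m|=1$, a fact also exploited in the local theory \cite{SSB86,dLG18}. As a result, all Sobolev norms decay at the same rate as the $H^1$ norm, however small that rate is.

\subsection{Organization of the paper}

Section \ref{sec2} studies the linearization around one soliton. Section \ref{sec3.1} states the two main estimates and derives the theorems from them. These estimates are proved in Sections \ref{sec3.2}--\ref{sec3.4}. Appendix \ref{app} treats rotating travelling waves and proves Corollary \ref{cor}.

\section{Linearized operator}
\label{sec2}

In this section $R$ is one soliton, with data $v,\tau,\kappa,\Gamma$, and $X:=X(0)$. We write $\inp{\cdot}{\cdot}$ for the real $L^2$ inner product. The map $\Gamma$ is an isometry of each $H^s$, commutes with $\Lambda$, and respects the cross product. Spectra always refer to complexifications.

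\subsection{Energy estimate}

Given $\theta>0$, fix $\mu\in(0,1]$ with $\mu\max\{a_1,a_2\}^{1/2}\le\theta$ and put
\begin{align*}
	\cE_\theta(y,y'):=\inp{\nabla y}{\nabla y'}+\inp{Ay}{y'}+\mu^2\inp{y}{y'},\qquad \cE_\theta(y):=\cE_\theta(y,y).
\end{align*}
This is an equivalent inner product on $H^1$, and it is invariant under $\Gamma$.

\begin{lemma}
\label{lem:en}
Let $m(t),B(t)\in W^{1,\infty}(\R^d;\R^3)$ with $|m|=1$. If $y\in C(I;H^3)\cap C^1(I;H^1)$ solves $\partial_ty=m\times\Lambda y+y\times B+g$, then
\begin{align*}
	\left|\frac{d}{dt}\cE_\theta(y)-2\cE_\theta(y,g)\right|
	\le\theta\cE_\theta(y)+C\|y\|_{H^1}\big\|(|\nabla m|+|B|+|\nabla B|)y\big\|_{L^2},
\end{align*}
where $C$ depends only on $d$ and $A$.
\end{lemma}

\begin{proof}
Pairing the equation with $(\Lambda+\mu^2)y$ gives
\begin{align*}
	\frac12\frac{d}{dt}\cE_\theta(y)-\cE_\theta(y,g)=\inp{\Lambda y}{y\times B}+\mu^2\inp{y}{m\times\Lambda y}.
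\end{align*}
After an integration by parts, the terms quadratic in $\nabla y$ vanish:
\begin{align*}
	\inp{\Lambda y}{y\times B}&=\sum_j\inp{\partial_jy}{y\times\partial_jB}+\inp{Ay}{y\times B},
	\\
	\inp{y}{m\times\Lambda y}&=\sum_j\inp{y}{\partial_jm\times\partial_jy}+\inp{y}{m\times Ay}.
\end{align*}
Finally, $2\mu^2|\inp{y}{m\times Ay}|\le2\theta\mu\|y\|_{L^2}\inp{Ay}{y}^{1/2}\le\theta\cE_\theta(y)$.
\end{proof}

We will combine this with Gronwall's inequality. If $|E'|\le\theta E+F$ and $t\le t'$, then
\begin{align}
\label{gron}
	E(t)\le e^{\theta(t'-t)}E(t')+\int_t^{t'}e^{\theta(u-t)}F(u)\,du,
\end{align}
and the analogous bound holds forward in time.

\subsection{Linearized flow}

\begin{lemma}
\label{lem:flow}
There are isomorphisms $\cU(t):X\to X(t)$, bounded with their inverses locally uniformly in $t$, such that $\cU(\cdot)y_0\in C(\R;H^1)$ solves \eqref{lin} with datum $y_0$. The space $X\cap H^\infty$ is dense in $X$, and data in it give solutions in $C^\infty(\R;H^s)$ for all $s$. Every distributional solution of \eqref{lin} in $L^\infty_{\rm loc}(I;H^1)$ on an open interval $I$ has the form $\cU(t)y_0$.
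\end{lemma}

\begin{proof}
We first build a frame. Vector bundles over $\R^d$ are trivial, so there is a smooth unit field $\tilde e\perp R(0)$. Take $r$ such that $|R(0,x)-\be|\le1/4$ for $|x|\ge r$. Take a smooth map $\chi:\R^d\to\R^d$, bounded with all its derivatives, such that $\chi(x)=x$ for $|x|\le r$ and $|\chi(x)|\ge r$ for $|x|\ge r$. Then $|\tilde e(\chi(x))\cdot R(0,x)|\le1/2$. Projecting $\tilde e\circ\chi$ onto $R(0)^\perp$ and normalizing, we get a unit field $e(0)\perp R(0)$ with bounded derivatives of all orders.

Extend it by $\partial_te=e\times\Lambda R$ and set $e':=R\times e$. The vectors $e,e',R$ solve the same skew-symmetric linear ODE. They form an orthonormal frame whose derivatives are bounded on bounded time intervals.

Write $y=z_1e+z_2e'$ and $z=z_1+iz_2$. Then \eqref{lin} is equivalent to $\partial_tz=i\,\Lambda y\cdot(e+ie')$, that is,
\begin{align}
\label{scalar}
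	\partial_tz=-i\Delta z+2\sum_j(\partial_je\cdot e')\partial_jz+\beta z+\gamma\bar z .
\end{align}
The coefficients and their derivatives are bounded on bounded time intervals, and the first order coefficients are real. Hence integration by parts gives $|\frac{d}{dt}\|z\|_{H^l}^2|\le C_l\|z\|_{H^l}^2$ on such intervals, for each integer $l\ge0$. The same bound holds uniformly for the approximations by Fourier truncation. This gives smooth solutions for $H^\infty$ data at any initial time, and solutions in $C(\R;H^1)$ by density. A solution in $L^\infty_{\rm loc}H^1$ has $\partial_tz\in L^\infty_{\rm loc}H^{-1}$, so the estimate with $l=0$ applies to it and gives uniqueness.
\end{proof}

If $y$ solves \eqref{lin}, then so does $\Gamma^{-1}y(\cdot+\tau)$, by \eqref{per}. Therefore
\begin{align}
\label{floq}
	\cU(t+j\tau)=\Gamma^j\,\cU(t)M^j\qquad(j\in\mathbb Z).
\end{align}
The flow also preserves the symplectic form $\Omega(y,y'):=\inp{R\times y}{y'}$. Indeed, the three terms containing $\Lambda R$ in its derivative cancel by the rotation invariance of the triple product. What remains is $-\inp{\Lambda y}{y'}+\inp{y}{\Lambda y'}=0$.

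\subsection{Spectrum of the monodromy operator}

For autonomous Hamiltonian systems with finite Morse index, Lin and Zeng \cite{LZ22} give much finer information than the next proposition. We need only this soft statement.

\begin{proposition}
\label{prop:spec}
Off the unit circle, the spectrum of $M$ consists of isolated eigenvalues of finite algebraic multiplicity, and it is invariant under $\zeta\mapsto1/\zeta$.
\end{proposition}

\begin{proof}
Fix $\theta>0$ and give $X$ the inner product $\cE_\theta$. By Lemma \ref{lem:en}, Gronwall's inequality, \eqref{dec} and \eqref{floq},
\begin{align*}
	\cE_\theta(M^{\pm1}y)\le e^{\theta\tau}\cE_\theta(y)
	+C\int_{-\tau}^{\tau}\|\cU(t)y\|_{H^1}\|e^{-\kappa|x|}\cU(t)y\|_{L^2}\,dt .
\end{align*}
This holds for smooth $y$, and then for all $y\in X$ by density. If $y_n\wto0$ in $X$, the integral tends to zero by Rellich's theorem and dominated convergence.

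Let $\Pi_n$ be the orthogonal projection onto the span of the first $n$ vectors of an orthonormal basis. Any sequence of unit vectors $y_n\in\ker\Pi_n$ tends weakly to zero, so
\begin{align*}
	\limsup_{n\to\infty}\|M^{\pm1}(1-\Pi_n)\|\le e^{\theta\tau/2}.
\end{align*}
Thus $M^{\pm1}$ is the sum of a finite rank operator and an operator of norm at most $e^{\theta\tau}$. By the analytic Fredholm theorem, its spectrum in $|\zeta|>e^{\theta\tau}$ consists of isolated eigenvalues of finite algebraic multiplicity. Since $\theta$ is arbitrary, the first claim follows.

If $My=\zeta y$ with $y\ne0$, then $\Omega(y,\cdot)$ is a nonzero bounded functional and $\Omega(y,M\cdot)=\zeta^{-1}\Omega(y,\cdot)$. Hence $M-\zeta^{-1}$ is not surjective.
\end{proof}

\subsection{Projections}

Let $\sigma>0$ be such that $M$ has no spectrum on $|\zeta|=e^{-\sigma\tau}$. Let $\Pi$ be the Riesz projection for the disc $|\zeta|<e^{-\sigma\tau}$. It is real. It has finite rank by Proposition \ref{prop:spec}, because $M$ is invertible. Put $X^-:=\Pi X$ and $X^+:=\ker\Pi$. The spectral radius formula gives $\sigma'<\sigma<\sigma''$ such that
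\begin{align}
\label{dich}
	\|M^j\Pi\|\le Ce^{-\sigma''\tau j},\qquad\|M^{-j}(1-\Pi)\|\le Ce^{\sigma'\tau j}\qquad(j\ge0).
\end{align}
For $y\in H^1(\R^d;\R^3)$ we define
\begin{align*}
	\pi(t)y:=y-(y\cdot R(t))R(t),\qquad P(t)y:=\cU(t)\,\Pi\,\cU(t)^{-1}\pi(t)y .
\end{align*}

\begin{lemma}
\label{lem:proj}
These objects have the following properties.
\begin{enumerate}
\item $P(t+\tau)=\Gamma P(t)\Gamma^{-1}$, and $P(t)$ is bounded on $H^1$ uniformly in $t$.
\item If $t_n\to t$ and $y_n\wto y$ in $H^1$, then $\cU(t_n)^{-1}P(t_n)y_n\to\cU(t)^{-1}P(t)y$ and $P(t_n)y_n\to P(t)y$ in $H^1$.
\item Let $y\in X$. If $e^{\sigma t}\|\cU(t)y\|_{H^1}$ is bounded as $t\to+\infty$, then $y\in X^-$. If it is bounded as $t\to-\infty$, then $y\in X^+$.
\item There is a subspace $V\subset X\cap C_c^\infty$ such that $\Pi:V\to X^-$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from \eqref{floq} and Lemma \ref{lem:flow}.

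(2) The sequence $\xi_n:=\cU(t_n)^{-1}\pi(t_n)y_n$ is bounded in $X$. The equation gives $\|\cU(t)\xi_n-\cU(t_n)\xi_n\|_{H^{-1}}\le C|t-t_n|$. Since $\pi(t_n)y_n\wto\pi(t)y$, we get $\cU(t)\xi_n\wto\pi(t)y$, and so $\xi_n\wto\cU(t)^{-1}\pi(t)y$. Now use that $\Pi$ has finite rank and that $\cU$ is strongly continuous.

(3) By \eqref{floq}, $\|\cU(j\tau)y\|_{H^1}=\|M^jy\|_{H^1}$. In the first case, \eqref{dich} gives
\begin{align*}
	\|(1-\Pi)y\|_{H^1}=\|M^{-j}(1-\Pi)M^jy\|_{H^1}\le Ce^{(\sigma'-\sigma)\tau j}\to0 .
\end{align*}
In the second case, $\|\Pi y\|_{H^1}=\|M^j\Pi M^{-j}y\|_{H^1}\le Ce^{(\sigma-\sigma'')\tau j}\to0$.

(4) The space $X\cap C_c^\infty=\pi(0)C_c^\infty$ is dense in $X$. Its image under $\Pi$ is a dense subspace of the finite-dimensional space $X^-$, hence all of it.
\end{proof}

\section{Proofs}
\label{sec3}

From now on $\sigma\in(0,\sigma_0)$ is regular and $\cE:=\cE_\sigma$. The objects of Section \ref{sec2} attached to $\cR_k$ carry the index $k$. Constants may depend on the solitons, on $\sigma$ and on the Sobolev index $s$. They do not depend on the time interval or on the solution considered.

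\subsection{Uniform backward estimate}
\label{sec3.1}

We begin with an approximate solution. With $r_k:=\cR_k-\be$, we have
\begin{align*}
	|\cR|^2=1+\sum_{j\ne k}r_j\cdot r_k,\qquad
	\cR\times\Lambda\cR-\partial_t\cR=\sum_{j\ne k}r_j\times\Lambda r_k .
\end{align*}
By the equation, $\partial_tr_k$ also obeys the bounds in \eqref{dec}. For $j\ne k$ and $t\ge0$,
\begin{align*}
	e^{-\kappa|x-v_jt|}e^{-\kappa|x-v_kt|}\le e^{-\sigma t}e^{-\kappa(1-\sigma/\sigma_0)|x-v_jt|}.
\end{align*}
Hence $\tR:=\cR/|\cR|$ is well defined for large $t$. Setting $f:=\tR\times\Lambda\tR-\partial_t\tR$, we obtain
\begin{align}
\label{err}
	\|\tR(t)-\cR(t)\|_{H^s}+\|\partial_t(\tR-\cR)(t)\|_{H^s}+\|f(t)\|_{H^s}\le C_se^{-\sigma t}\qquad(s\ge0).
\end{align}
Since the velocities are distinct, \eqref{per} and \eqref{dec} also give
\begin{align}
\label{frame}
	\Gamma_k^{-h}\cR(t+h\tau_k)\to\cR_k(t)\qquad\text{as }h\to\infty,\ h\in\mathbb Z,
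\end{align}
locally uniformly in $(t,x)$, together with all $x$-derivatives.

Next we set up the boundary conditions. For the initial time, let
\begin{align*}
	F(t):=\prod_{k=1}^K\cU_k(t)X_k^-,\qquad \bP(t)y:=(P_1(t)y,\dots,P_K(t)y)\in F(t).
\end{align*}
For the final time, let $V:=\prod_kV_k$. Both $F(t)$ and $V$ have dimension $\nu(\sigma)$. We write $|\cdot|$ for the Hilbert norm they inherit from $(H^1)^K$.

By Dirichlet's theorem on simultaneous approximation, there are an increasing sequence $T_n\to\infty$ and integers $j_{k,n}$ such that $T_n-j_{k,n}\tau_k\to0$ for every $k$. Put
\begin{align*}
	Z_nb:=\sum_{k=1}^K\Gamma_k^{j_{k,n}}b_k,\qquad b=(b_1,\dots,b_K)\in V .
\end{align*}
The $k$-th term is supported within a bounded distance of $v_kT_n$. After discarding finitely many $n$, we therefore have
\begin{align}
\label{Zn}
	\|Z_nb\|_{H^1}=|b|,\qquad\|Z_nb\|_{H^s}\le C_s|b|,\qquad\Gamma_k^{-j_{k,n}}Z_nb\wto b_k\ \text{ in }H^1 .
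\end{align}

The theorems rest on the following two propositions.

\begin{proposition}[Uniform backward estimate]
\label{ube}
Let $s\ge s_0$ be odd. There are $T_*(s),\delta(s),C>0$ with the following property. If $T_*(s)\le T\le T_n$, $p\in F(T)$ and $|p|\le\delta(s)$, then \eqref{LL} has a smooth solution $m$ on $[T,T_n]$ such that
\begin{align}
\label{ubeq}
	\bP(T)(m-\tR)(T)=p,\qquad\|m(t)-\tR(t)\|_{H^s}\le C(|p|+e^{-\sigma T})e^{-\sigma(t-T)} .
\end{align}
\end{proposition}

\begin{proposition}[Estimate in $H^1$]
\label{prop:H1}
There are $\eps_0,\overline T,C_0>0$ with the following property. Let $T\ge\overline T$, and let $I=[T,T_n]$ or $I=[T,\infty)$. Let $m,\tm$ be $\Sp$-valued maps with $m-\be,\tm-\be\in C(I;H^3)\cap C^1(I;H^1)$ and
\begin{align}
\label{close}
	\|m(t)-\cR(t)\|_{W^{3,\infty}}\le\eps_0,\qquad\|\tm(t)-\cR(t)\|_{W^{3,\infty}}\le\eps_0\qquad(t\in I).
\end{align}
Put $w:=m-\tm$ and define $g$ by
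\begin{align}
\label{diff}
	\partial_tw=m\times\Lambda w+w\times\Lambda\tm+g .
\end{align}
If $I=[T,\infty)$, assume $\sup_Ie^{\sigma t}\|w(t)\|_{H^1}<\infty$. If $I=[T,T_n]$, assume
\begin{align}
\label{fin}
	\dist_{H^1}(w(T_n),Z_nV)\le\eps_0\|w(T_n)\|_{H^1}.
\end{align}
Then
\begin{align}
\label{H1est}
	\sup_{t\in I}e^{\sigma(t-T)}\|w(t)\|_{H^1}\le C_0\Big(|\bP(T)w(T)|+\sup_{t\in I}e^{\sigma(t-T)}\|g(t)\|_{H^1}\Big).
\end{align}
\end{proposition}

Note that $g=0$ if $m$ and $\tm$ both solve \eqref{LL}, while $g=f$ if $m$ solves \eqref{LL} and $\tm=\tR$.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2} assuming Propositions \ref{ube} and \ref{prop:H1}]
\mbox{}\par
\textbf{Step 1.} Fix an odd $s\ge s_0$, and fix $T$ and $p$ as in Proposition \ref{ube}. Let $m_n$ be the resulting solution on $[T,T_n]$. Then $m_n-\be$ is bounded in $H^s$ and $\partial_tm_n$ is bounded in $H^{s-2}$. By the Arzel\`a--Ascoli and Rellich theorems, a subsequence of $m_n-\be$ converges in $C_{\rm loc}([T,\infty);H^{s-1}_{\rm loc})$, and weakly in $H^s$ at each time. The limit gives an $\Sp$-valued solution $m^s_{T,p}$ on $[T,\infty)$. It satisfies \eqref{ubeq}, by Lemma \ref{lem:proj} (2) and weak lower semicontinuity, so it is a multi-soliton with rate $\sigma$. After decreasing $\delta(s)$ and increasing $T_*(s)$, we may assume that $T_*(s)\ge\overline T$ and that every $m^s_{T,p}$ satisfies \eqref{close}.

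\medskip
\textbf{Step 2.} Let $m$ be any multi-soliton with rate $\sigma$. The equation and interpolation give $m-\be\in C(H^3)\cap C^1(H^1)$ and $\|m(t)-\cR(t)\|_{W^{3,\infty}}\to0$. Fix an odd $s\ge s_0$. For large $T$, the solution $m$ satisfies \eqref{close} on $[T,\infty)$, and $p:=\bP(T)(m-\tR)(T)$ has norm at most $\delta(s)$. We apply Proposition \ref{prop:H1} to $m$ and $m^s_{T,p}$. The right side of \eqref{H1est} vanishes, so $m=m^s_{T,p}$ on $[T,\infty)$. In particular $\|m(t)-\cR(t)\|_{H^s}=O(e^{-\sigma t})$ as $t\to\infty$. Since $s$ is arbitrary and regularity persists, $m$ is smooth and satisfies \eqref{conv} on its whole interval $[T_0,\infty)$.

\medskip
\textbf{Step 3.} Fix one odd $s\ge s_0$, identify $F(T)$ isometrically with $\R^{\nu(\sigma)}$, and set $m_{T,p}:=m^s_{T,p}$. Step 2 gives smoothness, \eqref{conv}, and the existence of $p$ in (2). We have
\begin{align*}
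	p-p'=\bP(T)(m_{T,p}-m_{T,p'})(T).
\end{align*}
The upper bound in (1) now follows from Proposition \ref{prop:H1}, and the lower bound from Lemma \ref{lem:proj} (1). The lower bound gives the uniqueness of $p$.

If all $\cR_k$ are spectrally stable, every $\sigma$ is regular and $\nu(\sigma)=0$. Two multi-solitons with positive rates have a common rate $\sigma<\sigma_0$, so they coincide by (2). Otherwise, Proposition \ref{prop:spec} gives $\nu(\sigma)\ge1$ for small regular $\sigma$. Different values of $p$ then give different multi-solitons, by backward uniqueness. This proves Theorem \ref{thm2}. Theorem \ref{thm1} follows by choosing a regular rate between the given one and $\sigma_0$.
\end{proof}

\subsection{Estimate in $H^1$}
\label{sec3.2}

\begin{proof}[Proof of Proposition \ref{prop:H1}]
We argue by contradiction.

\medskip
\textbf{Step 1.} Suppose that for each integer $i\ge1$ the statement fails with $\eps_0=1/i$ and $\overline T=C_0=i$. We obtain maps $m_i,\tm_i$ on intervals $I_i$ with endpoints $T_i^-\ge i$ and $T_i^+\le\infty$. The left side of \eqref{H1est} is finite and positive. Choose $t_i\in I_i$ at which at least half of this supremum is attained. Put $y_i:=w_i/\|w_i(t_i)\|_{H^1}$, and divide $g_i$ by the same number. Then $\|y_i(t_i)\|_{H^1}=1$, and for $t\in I_i$,
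\begin{gather}
\label{norm1}
	\|y_i(t)\|_{H^1}\le2e^{-\sigma(t-t_i)},\qquad\|g_i(t)\|_{H^1}\le\frac2ie^{-\sigma(t-t_i)},
	\\
\label{norm2}
	|\bP(T_i^-)y_i(T_i^-)|\le\frac2ie^{\sigma(t_i-T_i^-)} .
\end{gather}
We pass to subsequences freely. We may assume that $t_i-T_i^-$ and $T_i^+-t_i$ converge in $[0,\infty]$. If the second limit is finite, then $T_i^+=T_{n_i}$ with $n_i\to\infty$. In that case, by \eqref{fin}, \eqref{Zn} and $\dim V<\infty$, we may also assume that
\begin{align}
\label{finlim}
	\|y_i(T_{n_i})-Z_{n_i}b\|_{H^1}\to0\qquad\text{for some }b\in V .
\end{align}

\medskip
\textbf{Step 2.} We take a limit in the frame of the $k$-th soliton. Let $h_i:=\lfloor t_i/\tau_k\rfloor$ and
\begin{align*}
	z_i(t):=\Gamma_k^{-h_i}y_i(t+h_i\tau_k).
\end{align*}
This function is defined between $\alpha_i:=T_i^--h_i\tau_k\le\tau_k$ and $\beta_i:=T_i^+-h_i\tau_k\ge0$. We extend it to $\R$ by its endpoint values. We may assume that $\alpha_i\to\alpha\in[-\infty,\tau_k]$ and $\beta_i\to\beta\in[0,\infty]$.

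By \eqref{norm1} and \eqref{diff}, on bounded time intervals $z_i$ is bounded in $H^1$ and $\partial_tz_i$ is bounded in $H^{-1}$. So we may assume that $z_i\to z$ in $C_{\rm loc}(\R;L^2_{\rm loc})$. The limit is weakly continuous in $H^1$, and $z_i(t_i')\wto z(t)$ in $H^1$ whenever $t_i'\to t$. Moreover,
\begin{align}
\label{zbd}
	\|z(t)\|_{H^1}\le Ce^{-\sigma t}\qquad\text{for }t\in[\alpha,\beta]\cap\R .
\end{align}

By \eqref{close} and \eqref{frame}, in the same frame $m_i$ and $\tm_i$ converge to $\cR_k$ locally uniformly, with their $x$-derivatives up to order three. We can therefore pass to the limit in \eqref{diff} and in the identity $y_i\cdot(m_i+\tm_i)=0$. Thus $z(t)\in X_k(t)$ on $[\alpha,\beta]\cap\R$, and $z$ solves \eqref{lin} with $R=\cR_k$ on $(\alpha,\beta)$. By Lemma \ref{lem:flow}, there is $\xi\in X_k$ such that
\begin{align*}
	z(t)=\cU_k(t)\xi\qquad\text{for }t\in[\alpha,\beta]\cap\R .
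\end{align*}
If $\alpha=\beta$, this holds simply because $\cU_k(\alpha)$ is onto $X_k(\alpha)$.

\medskip
\textbf{Step 3.} We show that $\xi=0$. First we check that $\xi\in X_k^+$. If $\alpha=-\infty$, this follows from \eqref{zbd} and Lemma \ref{lem:proj} (3). If $\alpha$ is finite, then Lemma \ref{lem:proj} (1) and \eqref{norm2} give
\begin{align*}
	P_k(\alpha_i)z_i(\alpha_i)=\Gamma_k^{-h_i}P_k(T_i^-)y_i(T_i^-)\to0 .
\end{align*}
By Lemma \ref{lem:proj} (2), $\cU_k(\alpha)\Pi_k\xi=P_k(\alpha)z(\alpha)=0$, so again $\xi\in X_k^+$.

If $\beta=\infty$, then \eqref{zbd} and Lemma \ref{lem:proj} (3) also give $\xi\in X_k^-$, and so $\xi=0$.

If $\beta$ is finite, then $\beta_i-(j_{k,n_i}-h_i)\tau_k\to0$. Hence $j_{k,n_i}-h_i$ equals a fixed integer $j$ for large $i$, and $\beta=j\tau_k$. By \eqref{finlim} and \eqref{Zn},
\begin{align*}
	\Gamma_k^{-j}z_i(\beta_i)=\Gamma_k^{-j_{k,n_i}}y_i(T_{n_i})\wto b_k .
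\end{align*}
Therefore $b_k=\Gamma_k^{-j}\cU_k(j\tau_k)\xi=M_k^j\xi$. This vector lies in $V_k\cap X_k^+=\{0\}$. So $\xi=0$ and $b_k=0$.

\medskip
\textbf{Step 4.} Let $\rho(t,x):=\sum_ke^{-\kappa|x-v_kt|}$. Steps 2 and 3, applied to each $k$, show that for every $L>0$,
\begin{align}
\label{loc}
	\sup\{\|\rho(t)y_i(t)\|_{L^2}:t\in I_i,\ |t-t_i|\le L\}\to0 .
\end{align}
By \eqref{close} and $\Lambda\be=0$, we have $|\nabla m_i|+|\Lambda\tm_i|+|\nabla\Lambda\tm_i|\le C(\rho+1/i)$. Lemma \ref{lem:en}, \eqref{gron} with $\theta=\sigma$, and \eqref{norm1} yield
\begin{align*}
	\cE(y_i(t_i))\le e^{\sigma(T_i^+-t_i)}\cE(y_i(T_i^+))
	+C\int_{t_i}^{T_i^+}\Big(\|\rho(t)y_i(t)\|_{L^2}+\frac1ie^{-\sigma(t-t_i)}\Big)dt,
\end{align*}
where the first term on the right is absent if $T_i^+=\infty$.

The integrand is at most $Ce^{-\sigma(t-t_i)}$, so the integral tends to zero by \eqref{loc}. The first term is at most $Ce^{-\sigma(T_i^+-t_i)}$, which tends to zero if $T_i^+-t_i\to\infty$. If $T_i^+-t_i$ stays bounded, the first term tends to zero by \eqref{finlim}, since $b=0$. Thus $\cE(y_i(t_i))\to0$. This contradicts $\|y_i(t_i)\|_{H^1}=1$.
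\end{proof}

\subsection{Estimate in $H^s$}
\label{sec3.3}

Let $s=2r+1\ge s_0$. Let $\mathcal C$ be the space of $3\times3$ matrix functions which are the sum of a constant and an element of $H^{s-2}$. Since $s-3>d/2$, multiplication by $c\in\mathcal C$ is bounded on $H^l$ for $0\le l\le s-2$, and multiplication by $\nabla c$ is bounded on $H^l$ for $0\le l\le s-3$.

\begin{lemma}
\label{lem:prod}
Let $1\le j\le r$, and let $c_1,c_1',\dots,c_j,c_j'$ lie in a bounded subset of $\mathcal C$. Then, for $y\in H^\infty$,
\begin{align*}
	\|(-c_1\Delta+c_1')\cdots(-c_j\Delta+c_j')y-c_1\cdots c_j(-\Delta)^jy\|_{H^1}\le C\|y\|_{H^{2j}} .
\end{align*}
\end{lemma}

\begin{proof}
The case $j=1$ is clear. For $j\ge2$, apply the case $j-1$ to $u:=(-c_j\Delta+c_j')y$, which satisfies $\|u\|_{H^{2j-2}}\le C\|y\|_{H^{2j}}$. It remains to bound the $H^1$ norm of
\begin{align*}
	(-\Delta)^{j-1}u-c_j(-\Delta)^jy=[(-\Delta)^{j-1},c_j](-\Delta y)+(-\Delta)^{j-1}(c_j'y).
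\end{align*}
The commutator is a sum of terms $\pm\partial^\alpha(\partial_lc_j\,\partial^\beta\Delta y)$ with $|\alpha|+|\beta|=2j-3$. Since $|\alpha|+1\le s-3$ and $2j-1\le s-2$, the multiplication properties above bound every term by $C\|y\|_{H^{2j}}$.
\end{proof}

\begin{lemma}
\label{lem:Hs}
Let $T$ be large and let $m$ be a smooth solution on $[T,T']$. Assume that $w:=m-\tR$ satisfies $\|w(t)\|_{H^s}\le1$ there. Put $N_l:=\sup_{[T,T']}e^{\sigma t}\|w(t)\|_{H^l}$. Then
\begin{align*}
	N_s\le C\big(e^{\sigma T'}\|w(T')\|_{H^s}+N_1+1\big).
\end{align*}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $Jy:=m\times y$ and
\begin{align*}
	\cA y:=m\times\Lambda y+y\times\Lambda\tR=-J\Delta y+J_0y,\qquad J_0y:=JAy+y\times\Lambda\tR .
\end{align*}
Then $\partial_tw=\cA w+f$. By \eqref{LL}, the matrices $J,J_0,\partial_tJ,\partial_tJ_0$ are bounded in $\mathcal C$. The function $\eta:=\cA^rw$ solves
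\begin{align*}
	\partial_t\eta=\cA\eta+G+\cA^rf,\qquad G:=\sum_{l=0}^{r-1}\cA^l(\partial_t\cA)\cA^{r-1-l}w .
\end{align*}
Put $w_r:=(-\Delta)^rw$. Lemma \ref{lem:prod} and \eqref{err} give $\|\cA^rf\|_{H^1}\le Ce^{-\sigma t}$ and
\begin{align*}
	\|\eta-J^rw_r\|_{H^1}+\|G-\partial_t(J^r)w_r\|_{H^1}\le C\|w\|_{H^{s-1}} .
\end{align*}
Since $\mathcal C\subset W^{1,\infty}$, it follows that, for $1\le j\le d$,
\begin{align}
\label{top}
	\|\eta\|_{L^2}+\|G\|_{L^2}+\|\partial_j\eta-J^r\partial_jw_r\|_{L^2}+\|\partial_jG-\partial_t(J^r)\partial_jw_r\|_{L^2}\le C\|w\|_{H^{s-1}} .
\end{align}

\medskip
\textbf{Step 2.} We now use the constraint. From $|m|=|\tR|=1$ we get $m\cdot\partial_jw=-w\cdot\partial_j\tR$. Apply $(-\Delta)^r$ to this identity. The commutator with $m$ is a sum of terms $\pm\partial^\alpha(\partial_lm\cdot\partial^\beta\partial_jw)$ with $|\alpha|+|\beta|=s-2$. Since $\nabla m$ is bounded in $H^{s-1}$, we obtain
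\begin{align}
\label{normal}
	\|m\cdot\partial_jw_r\|_{L^2}\le C\|w\|_{H^{s-1}} .
\end{align}
For any fixed $\xi\in\R^3$ we have
\begin{align}
\label{alg}
	|J^r\xi|^2=|\xi|^2-(m\cdot\xi)^2,\qquad J^r\xi\cdot\partial_t(J^r)\xi=-(m\cdot\xi)(\partial_tm\cdot\xi).
\end{align}
The first identity holds because $J$ annihilates $m$ and is a rotation on $m^\perp$. The second is its time derivative. We use \eqref{alg} pointwise with $\xi=\partial_jw_r$. Together with \eqref{top} and \eqref{normal}, the first identity gives
\begin{align}
\label{equiv}
	\cE(\eta)\le C\|w\|_{H^s}^2,\qquad\|w\|_{H^s}^2\le C\big(\cE(\eta)+\|w\|_{H^{s-1}}^2\big),
\end{align}
and the second gives
\begin{align}
\label{canc}
	|\cE(\eta,G)|\le C\|w\|_{H^s}\|w\|_{H^{s-1}} .
\end{align}

\medskip
\textbf{Step 3.} We apply Lemma \ref{lem:en} to $\eta$, with $B=\Lambda\tR$. By \eqref{top} and \eqref{canc},
\begin{align*}
	\Big|\frac{d}{dt}\cE(\eta)\Big|\le\sigma\cE(\eta)+C\|w\|_{H^s}\big(\|w\|_{H^{s-1}}+e^{-\sigma t}\big)
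	\le\sigma\cE(\eta)+CN_s(N_{s-1}+1)e^{-2\sigma t}.
\end{align*}
Then \eqref{gron} and \eqref{equiv} yield
\begin{align*}
	N_s^2\le Ce^{2\sigma T'}\|w(T')\|_{H^s}^2+CN_s(N_{s-1}+1).
\end{align*}
The interpolation inequality $N_{s-1}\le\eps N_s+C_\eps N_1$, with $\eps$ small, completes the proof.
\end{proof}

\subsection{Proof of uniform backward estimate}
\label{sec3.4}

Fix an odd $s\ge s_0$.

\subsubsection{Final data}

For small $b\in V$, let $m_b$ be the maximal smooth solution of \eqref{LL} with
\begin{align*}
	m_b(T_n)=\frac{\tR(T_n)+Z_nb}{|\tR(T_n)+Z_nb|},
\end{align*}
and let $w_b:=m_b-\tR$. We suppress the dependence on $n$.

\begin{lemma}
\label{lem:final}
There are $c_0>0$ and a sequence $\gamma_n\to0$ such that, for large $n$ and small $b$,
\begin{align*}
	\|w_b(T_n)-Z_nb\|_{H^s}\le C(\gamma_n+|b|)|b|,\qquad|\bP(T_n)Z_nb|\ge c_0|b| .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{err} and \eqref{frame}, $\Gamma_k^{-j_{k,n}}\tR(T_n)\to\cR_k(0)$ in $C^\infty_{\rm loc}$. Since $b_k\cdot\cR_k(0)=0$ and $V_k\subset C_c^\infty$ is finite-dimensional, we get $\|\tR(T_n)\cdot Z_nb\|_{H^s}\le\gamma_n|b|$ with $\gamma_n\to0$. The first estimate then follows from
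\begin{align*}
	|\tR(T_n)+Z_nb|^2=1+2\tR(T_n)\cdot Z_nb+|Z_nb|^2 .
\end{align*}
Next, by Lemma \ref{lem:proj} (1), (2) and \eqref{Zn},
\begin{align*}
	\Gamma_k^{-j_{k,n}}P_k(T_n)Z_nb=P_k(T_n-j_{k,n}\tau_k)\Gamma_k^{-j_{k,n}}Z_nb\to\Pi_kb_k .
\end{align*}
These maps are linear on the finite-dimensional space $V$, so the convergence is uniform for $|b|=1$. The second estimate follows from Lemma \ref{lem:proj} (4).
\end{proof}

\subsubsection{A priori bound}

Using Lemma \ref{lem:final}, \eqref{err} and the Sobolev embedding, we fix $\eps\in(0,1]$ small and $T_*\ge\overline T$ large so that the following hold whenever $T_*\le T\le T_n$.
\begin{itemize}
\item If $t\ge T$ and $\|m(t)-\tR(t)\|_{H^s}\le\eps$, then $m$ and $\tm=\tR$ satisfy \eqref{close} at time $t$.
\item If $|b|\le\eps$, then $w_b$ satisfies \eqref{fin}, and
\begin{gather}
\label{fd1}
	|b|+\|w_b(T_n)\|_{H^s}\le C\|w_b(T_n)\|_{H^1},
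	\\
\label{fd2}
	|\bP(T_n)(w_b(T_n)-Z_nb)|\le\frac{c_0}{2}|b|\le\frac12|\bP(T_n)Z_nb| .
\end{gather}
\end{itemize}
Fix such $T$ and $n$, and define
\begin{align*}
	\cO:=\Big\{(t,b)\in[T,T_n]\times V:\ |b|<\eps,\ m_b\text{ exists on }[t,T_n],\ \sup_{[t,T_n]}\|w_b\|_{H^s}<\eps\Big\}.
\end{align*}
By the Cauchy theory, $\cO$ is relatively open in $[T,T_n]\times V$, and $(t,b)\mapsto w_b(t)\in H^s$ is continuous on $\cO$.

Let $(t,b)\in\cO$. Proposition \ref{prop:H1} on $[t,T_n]$, with $\tm=\tR$ and $g=f$, gives
\begin{align*}
	\sup_{t'\in[t,T_n]}e^{\sigma t'}\|w_b(t')\|_{H^1}\le C\big(e^{\sigma t}|\bP(t)w_b(t)|+1\big).
\end{align*}
Combining this with \eqref{fd1} and Lemma \ref{lem:Hs}, we obtain
\begin{align}
\label{apriori}
	|b|+\sup_{t'\in[t,T_n]}e^{\sigma(t'-t)}\|w_b(t')\|_{H^s}\le C_1\big(|\bP(t)w_b(t)|+e^{-\sigma t}\big),
\end{align}
where $C_1$ is independent of $T,n,t,b$. We now choose $\delta>0$ and increase $T_*$ so that $C_1(\delta+e^{-\sigma T_*})\le\eps/2$.

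\begin{lemma}
\label{lem:cpt}
The set $\mathcal Z:=\{(t,b)\in\cO:|\bP(t)w_b(t)|\le\delta\}$ is compact.
\end{lemma}

\begin{proof}
The set is bounded. Suppose that $(t_i,b^i)\in\mathcal Z$ converges to $(t,b)$. By \eqref{apriori}, $|b^i|\le\eps/2$ and $\|w_{b^i}\|_{H^s}\le\eps/2$ on $[t_i,T_n]$. Hence $|b|\le\eps/2$. By continuous dependence, $\|w_b(t')\|_{H^s}\le\eps/2$ for $t'=T_n$ and for every $t'\in(t,T_n]$ in the existence interval of $m_b$. The continuation criterion then shows that $m_b$ exists on $[t,T_n]$, with the same bound. Thus $(t,b)\in\cO$, and $(t,b)\in\mathcal Z$ by Lemma \ref{lem:proj} (2).
\end{proof}

\subsubsection{Control of unstable directions}

We use the following form of the homotopy invariance of the Brouwer degree, which follows from the usual one by excision (see \cite{Dei85}). Let $\cO$ be a bounded relatively open subset of $[T,T']\times\R^\nu$, with slices $\cO_t$. Let $\Psi:\cO\to\R^\nu$ be continuous with compact zero set. Then $\deg(\Psi(t,\cdot),\cO_t,0)$ does not depend on $t$.

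\begin{proof}[Proof of Proposition \ref{ube}]
By \eqref{apriori}, it suffices to find $b$ with $(T,b)\in\cO$ and $\bP(T)w_b(T)=p$.

If $\nu(\sigma)=0$, then $V=\{0\}$, and $\cO=\mathcal Z$ is open and closed in $[T,T_n]\times\{0\}$. It contains $(T_n,0)$, so it contains $(T,0)$.

Let $\nu(\sigma)\ge1$. Let $\mathbf U(t):F(0)\to F(t)$ be the isomorphism induced by the maps $\cU_k(t)$, and fix orientations of $V$ and $F(0)$. Define
\begin{align*}
	\Psi:\cO\to F(0),\qquad\Psi(t,b):=\mathbf U(t)^{-1}\bP(t)w_b(t).
\end{align*}
This map is continuous by Lemma \ref{lem:proj} (2). Its zero set is a closed subset of $\mathcal Z$, hence compact by Lemma \ref{lem:cpt}.

The slice $\cO_{T_n}$ contains $0$. By \eqref{fd2}, the linear homotopy from $\Psi(T_n,\cdot)$ to the linear isomorphism $\mathbf U(T_n)^{-1}\bP(T_n)Z_n$ vanishes only at $b=0$. Therefore
\begin{align*}
	\deg(\Psi(T,\cdot),\cO_T,0)=\deg(\Psi(T_n,\cdot),\cO_{T_n},0)=\pm1 .
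\end{align*}
Finally, consider the homotopy $\Psi(T,b)-u\,\mathbf U(T)^{-1}p$ for $u\in[0,1]$. At each of its zeros we have $(T,b)\in\mathcal Z$, because $|p|\le\delta$. So its zero set is compact, and the degree is still $\pm1$ at $u=1$. This gives the required $b$.
\end{proof}

\appendix

\section{Rotating travelling waves}
\label{app}

In this appendix $a_1=a_2=a\ge0$. We use the stereographic chart
\begin{align*}
	\Sigma(u):=\frac{(2\re u,2\im u,1-|u|^2)}{1+|u|^2},\qquad u\in\C .
\end{align*}
It is conformal with factor $2/(1+|u|^2)$, and $\Sigma\times d\Sigma(h)=d\Sigma(ih)$. For $m=\Sigma(u)$, equation \eqref{LL} reads
\begin{align*}
	\partial_tu=i\Big(-\Delta u+au+\frac{2\bar u}{1+|u|^2}(\nabla u\cdot\nabla u-au^2)\Big),
\end{align*}
where $\nabla u\cdot\nabla u=\sum_j(\partial_ju)^2$. Let $\lambda>0$ be as in \eqref{rtw} and put $c:=a+|v|^2/4$. The substitution
\begin{align}
\label{subst}
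	u(t,x)=\lambda e^{i\omega t-iv\cdot(x-vt)/2}\phi(\lambda^2t,\lambda(x-vt))
\end{align}
leads to
\begin{align}
\label{env}
	\partial_t\phi=i\big(-\Delta\phi+\phi-\mathcal N(\lambda,\phi)\big),
\end{align}
where
\begin{align*}
	\mathcal N(\lambda,\phi):=\frac{2\bar\phi}{1+\lambda^2|\phi|^2}\big(c\phi^2+i\lambda\phi\,v\cdot\nabla\phi-\lambda^2\nabla\phi\cdot\nabla\phi\big).
\end{align*}
Wherever $Q\ne-\be$, a wave \eqref{rtw} corresponds to a stationary solution of \eqref{env}.

\subsection{Exponential decay}

\begin{lemma}
\label{lem:decay}
Every solution of the form \eqref{rtw} is a soliton with velocity $v$.
\end{lemma}

\begin{proof}
Property \eqref{per} holds for any $\tau$, with $S=S_{\omega\tau}$. Since $Q\in\cH^\infty$, the function $\phi$ is defined outside a ball, and $\phi,\nabla\phi\to0$ at infinity. Thus $|\mathcal N(\lambda,\phi)|\le|\phi|/2$ outside a larger ball, and there $\Delta|\phi|^2\ge2\re(\bar\phi\Delta\phi)\ge|\phi|^2$. As $\Delta e^{-|x|}\le e^{-|x|}$ for $x\ne0$, the maximum principle gives $|\phi|^2\le Ce^{-|x|}$. Hence $|Q-\be|\le Ce^{-\lambda|x|/2}$. All derivatives of $Q$ are bounded, so interpolation on unit balls gives \eqref{dec} for every $\kappa<\lambda/2$.
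\end{proof}

\subsection{Existence}

Let $d\le3$, and let $W$ be the positive radial $H^1$ solution of $-\Delta W+W=W^3$. Put $L_+:=-\Delta+1-3W^2$ and $L_-:=-\Delta+1-W^2$. Both have essential spectrum $[1,\infty)$. The operator $L_+$ has exactly one negative eigenvalue, which is simple, and its kernel is spanned by $\partial_1W,\dots,\partial_dW$. The operator $L_-$ is nonnegative, and its kernel is spanned by $W$. See \cite{Wein85,Kwo89,CGNT07} for these facts.

The next lemma and its proof are due to Wei \cite{Wei26} when $d=2$ and $a=0$. For an earlier approximate analysis in the easy-axis case, see \cite{IZY01}.

\begin{lemma}
\label{lem:exist}
Let $d\le3$ and $c>0$. For small $\lambda>0$, \eqref{env} has a stationary solution $\phi_\lambda\in H^\infty$, and $\phi_\lambda\to\phi_0:=(2c)^{-1/2}W$ in $H^3$ as $\lambda\to0$. Consequently
\begin{align*}
	Q_{v,\lambda}(x):=\Sigma\big(\lambda e^{-iv\cdot x/2}\phi_\lambda(\lambda x)\big)
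\end{align*}
is a nonconstant profile for \eqref{rtw}.
\end{lemma}

\begin{proof}
Consider the real Banach spaces $Y^l:=\{\phi\in H^l(\R^d;\C):\phi(-x)=\overline{\phi(x)}\}$. This symmetry is preserved by products, by conjugation and by $i\partial_j$. Since $H^2$ is an algebra, $\mathcal N$ is smooth from a neighborhood of $(0,\phi_0)$ in $\R\times Y^3$ to $Y^2$.

The map $\phi-(1-\Delta)^{-1}\mathcal N(\lambda,\phi)$ takes values in $Y^3$ and vanishes at $(0,\phi_0)$. Its $\phi$-derivative there is a compact perturbation of the identity. An element $h$ of the kernel satisfies $L_+\re h=0$ and $L_-\im h=0$, with $\re h$ even and $\im h$ odd, so $h=0$. The implicit function theorem gives $\phi_\lambda$. If $\phi_\lambda\in H^l$ with $l\ge3$, then $\mathcal N(\lambda,\phi_\lambda)\in H^{l-1}$, and so $\phi_\lambda\in H^{l+1}$.
\end{proof}

\subsection{Number of unstable directions}

\begin{proposition}
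\label{prop:index}
For a wave \eqref{rtw}, the total algebraic multiplicity of the eigenvalues of $M$ in $|\zeta|<1$ is finite. It equals one if $d=3$, $Q=Q_{v,\lambda}$ and $\lambda$ is small.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Put $\Gamma_ty:=S_{\omega t}y(\cdot-vt)$. Since \eqref{per} holds for every $\tau$, the operators $M(t):=\Gamma_t^{-1}\cU(t)$ form a group on $X$ which preserves $\Omega$. Its orbits solve $\partial_tz=\cL z$ in $H^{-1}$, where
\begin{align*}
	\cL z:=Q\times\Lambda z+z\times(\Lambda Q+\omega\be)+v\cdot\nabla z .
\end{align*}
The bounded form $\cB(z,z'):=\Omega(z,\cL z')=\frac{d}{dt}\Omega(z,M(t)z')|_{t=0}$ is symmetric and invariant under $M(t)$. Explicitly,
\begin{align*}
	\cB(z,z)=\|\nabla z\|_{L^2}^2+\inp{Az}{z}+\inp{Q\times z}{v\cdot\nabla z}-\int Q\cdot(\Lambda Q+\omega\be)|z|^2dx .
\end{align*}
Let $D$ be the union of the nested spaces $X^-$ over all admissible $\sigma>0$. The multiplicity in question is $\dim D$. Since $M^jz\to0$ for $z\in D$, the form $\cB$ vanishes on $D$.

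If $D$ were infinite-dimensional, it would contain a sequence $z_n$ which is orthonormal in $H^1$. Then $z_n\to0$ in $L^2_{\rm loc}$, and $\be\cdot z_n=(\be-Q)\cdot z_n\to0$ in $L^2$. Therefore
\begin{align*}
	0=\cB(z_n,z_n)\ge\|\nabla z_n\|_{L^2}^2-|v|\|z_n\|_{L^2}\|\nabla z_n\|_{L^2}+(a-\omega)\|z_n\|_{L^2}^2-o(1).
\end{align*}
This is impossible, because $|v|^2<4(a-\omega)$ and $\|z_n\|_{H^1}=1$.

\medskip
\textbf{Step 2.} Let $d=3$ and $Q=Q_{v,\lambda}$. The differential of $\Sigma$, composed with \eqref{subst}, identifies $H^1(\R^3;\C)$ with $X$. It conjugates $\cL$ to $i\lambda^2\cK_\lambda$, where
\begin{align*}
	\cK_\lambda:=-\Delta+1-D_\phi\mathcal N(\lambda,\phi_\lambda),\qquad\cK_0h=L_+\re h+iL_-\im h .
\end{align*}
It turns $\cB$ into a positive multiple of
\begin{align*}
	\cB_\lambda(h,h):=\re\int(1+\lambda^2|\phi_\lambda|^2)^{-2}\,\bar h\,\cK_\lambda h\,dx .
\end{align*}
Since $\phi_\lambda\to\phi_0$ in $W^{1,\infty}$, we have $\cK_\lambda-\cK_0\to0$ as operators from $H^1$ to $L^2$, and $\cB_\lambda\to\cB_0$ as bounded forms on $H^1$. The form $\cB_0$ is coercive on a subspace of codimension $5$, and hence so is $\cB_\lambda$ for small $\lambda$.

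By the symmetries of \eqref{env}, $\cK_\lambda$ annihilates $i\phi_\lambda$ and $\partial_j\phi_\lambda$ for $j=1,2,3$. For small $\lambda$ these span a four-dimensional space $D_0$. It is fixed by $M$, so $D_0\cap D=\{0\}$. The form $\cB$ vanishes on $D\oplus D_0$. Thus $\dim D+4\le5$.

\medskip
\textbf{Step 3.} The operator $i\cK_0$ is the linearization of the cubic NLS in $\R^3$ at its ground state, up to time reversal. It has an isolated negative eigenvalue of finite algebraic multiplicity \cite{Gri88,CGNT07}. Such eigenvalues persist under small relatively bounded perturbations \cite[Chapter IV]{Kat95}. Hence, for small $\lambda$, $i\cK_\lambda$ has an eigenvalue with negative real part and an eigenfunction in $H^2$. This eigenfunction is an eigenvector of $M$ with $|\zeta|<1$, so $\dim D\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemmas \ref{lem:exist} and \ref{lem:decay}, each $\cR_k$ is a soliton with velocity $v_k$, so the theorems apply. Translations and rotations about $\be$ do not change the spectrum of $M_k$. If $d=3$, Proposition \ref{prop:index} therefore gives $\nu(\sigma)=K$ for small $\sigma$.
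\end{proof}

\end{document}
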